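\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\veps}{\varepsilon}
\newcommand{\ein}{\epsilon_{\mathrm{in}}}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\FGA}{\mathrm{FGA}}
\newcommand{\PI}{\mathrm{PI}}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hyp}{Assumption}
\numberwithin{equation}{section}

\title[Frozen Gaussian surface hopping at crossings]{Frozen Gaussian approximation with surface hopping at avoided crossings and conical intersections: The sharp error and a uniformly accurate path integral}
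\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lu and Zhou proved that the frozen Gaussian approximation with surface hopping solves the semiclassical two-state Schr\"odinger equation up to an error $O(\veps)$, provided that the non-adiabatic coupling stays bounded. We treat transversal crossings at which the coupling has size $1/\delta$. The error of the unchanged algorithm is $O(\min\{1,\veps/\delta^2\})$, up to logarithms in higher codimension. For the Landau--Zener model this order is attained for every $\delta$, so the algorithm fails when $\delta\lesssim\sqrt\veps$. We then add small random jumps to the same hopping process. The resulting path integral has error $O(\veps^N)$ for every $N$, uniformly in the gap and through conical intersections. Its variance is bounded at avoided crossings of codimension one and is at most a power of $\log(1/\veps)$ in general.
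\end{abstract}

\maketitle

\section{Introduction}

Surface hopping methods, of which Tully's fewest switches algorithm \cite{Tully} is the best known, replace the Schr\"odinger equation of a molecule by classical trajectories that change energy surface at random times. Lu and Zhou \cite{LZ} put one such method on a rigorous basis. Their frozen Gaussian approximation with surface hopping (FGA-SH) attaches a Gaussian to each trajectory. Their main theorem \cite[Theorem 5.1]{LZ} says that the average over trajectories lies within $C\veps+\ein$ of the wave function in $L^2$, where $\veps$ is the semiclassical parameter and $\ein$ is the error made in representing the initial datum.

That theorem requires the non-adiabatic coupling and its derivatives to be bounded uniformly in the energy gap. This excludes conical intersections. It also excludes the Landau--Zener potential
\begin{equation}\label{eq:LZ}
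V(x)=\begin{pmatrix}x&\delta\\ \delta&-x\end{pmatrix},\qquad x\in\R,
\end{equation}
whose coupling has height $1/(2\delta)$. Lu and Zhou point out this restriction \cite[Example 2]{LZ} and leave its removal open.

In this work we replace bounded coupling by the weaker condition that trajectories cross the region of strong coupling transversally. We prove three results.
\begin{enumerate}
\item The error of FGA-SH is at most $C\min\{1,\veps/\delta^2\}+\ein$, where $\delta$ is the width of the coupling region. At crossings of higher codimension the bound carries a power of $\log(1/\delta)$. Bounded coupling is the case $\delta=1$.
\item For \eqref{eq:LZ} this order is attained for all $0<\delta\le1$. Thus FGA-SH converges for that model, uniformly in time and data, if and only if $\delta/\sqrt\veps\to\infty$. For $\delta\ll\sqrt\veps$ it leaves a wave packet of order one on the wrong surface.
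\item A corrected path integral, with the same Hamiltonian flows and the same hopping rate, has error $C_N\veps^N+\ein$ for every $N$, with no lower bound on the gap. The second moment of its weights is bounded in codimension one and polylogarithmic in general.
\end{enumerate}

The starting observation is that the coupling, although large, has a bounded integral along every transversal trajectory. To exploit this we sum over hopping histories before taking any supremum in phase space, and we pair the residual with a local smoothing estimate for the exact propagator. The failure for small gaps comes from the Herman--Kluk prefactor, which changes by order one when a hop is moved within the crossing region. In the corrected method there is no such prefactor. The residual of each wave packet is instead sampled by a jump process. For narrow Gaussians the jumps are rare enough during a passage through the crossing that the weights stay under control.

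We now turn to earlier work. The scalar frozen Gaussian approximation is due to Herman and Kluk \cite{HK}. Its analysis, including the integration by parts used below, is found in \cite{SR,LY}; see also \cite{LL}. An improved sampling scheme for FGA-SH was given in \cite{LZ2}, and a diabatic version designed for weak coupling in \cite{FangLu}. Fermanian Kammerer, Lasser and Robert \cite{FLR} justified Gaussian initial value representations with hopping for crossings whose eigenprojectors are smooth. For singular eigenprojectors, Hagedorn \cite{Hag94} and Hagedorn and Joye \cite{HJ} described the leading order of a single wave packet. Hopping with Landau--Zener probabilities was justified for expectation values in \cite{LT,FL}.

Several ingredients of our construction have precedents. Iterating the residual of a wave packet approximation is the idea behind Smith's parametrix construction \cite{Smith} and the correction series of Pollak and Shao \cite{PS}. Electronic states attached to the center of a moving Gaussian appear in \cite{JSRI}. We also use Kato's parallel transport \cite{Kato50} and his commutator method for smoothing estimates \cite{Kato68}. What is new in the third result is the control of the whole series, and of its variance, uniformly through the crossing.

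Section~\ref{sec:fga} recalls FGA-SH, and Section~\ref{sec:prob} defines the corrected path integral. The theorems are stated in Section~\ref{sec:main}, where we also discuss examples. All proofs are in Section~\ref{sec:proof}.

\section{Integral representation for the two-state equation}\label{sec:fga}

\subsection{The matrix Schr\"odinger equation}

We consider, in $L^2(\R^m;\C^2)$ and for $0<\veps\le1$,
\begin{equation}\label{eq:SE}
i\veps\partial_sU=HU,\qquad H=-\frac{\veps^2}2\Delta+V(x),\qquad V=v_0I+F\,v\cdot\sigma .
\end{equation}
Here $\sigma$ is the vector of Pauli matrices, $v_0$ and $F$ are real functions, and $v=(v_1,v_2,v_3)$ takes values in $\R^3$. Every Hermitian potential has this form with $F=1$. The factor $F$ lets the gap close without any effect on the eigenvectors, as in the examples of \cite{LZ}.

Where $v\neq0$, the energy surfaces and projectors are
\[
E_l=v_0+(2l-1)F|v|,\qquad \Pi_l=\tfrac12\bigl(I+(2l-1)\,v\cdot\sigma/|v|\bigr),\qquad l=0,1 .
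\]
Let $\Psi_l$ be smooth unit vectors in $\Ran\Pi_l$, and let $d_{l'l}=\jb{\Psi_{l'},\nabla\Psi_l}$. Then $d_{ll}$ is imaginary, and for any choice of phases
\begin{equation}\label{eq:rate}
|p\cdot d_{01}|=|p\cdot d_{10}|=\frac{|v\times(p\cdot\nabla v)|}{2|v|^2},\qquad p\in\R^m .
\end{equation}
Write $\jb x=(1+|x|^2)^{1/2}$. We say that the crossing is \emph{of codimension one} if, for some $\delta\in(0,1]$,
\begin{equation}\label{eq:cod1}
|v|\ge\delta,\qquad |v\times\partial_jv|\le C\jb x^C(\delta+|v|^2),\quad j=1,\dots,m .
\end{equation}
The typical case is $v=(\delta h_1,\delta h_2,f)$ with $h_1^2+h_2^2\ge1$.

\subsection{Brief review of FGA-SH}

For $z=(q,p)\in\R^{2m}$ put
\[
g_z(x)=(\pi\veps)^{-m/4}e^{-|x-q|^2/2\veps+ip\cdot(x-q)/\veps},\qquad
\B f(z)=\int\overline{g_z}f\ud x,\qquad \ud\mu=(2\pi\veps)^{-m}\ud z .
\]
The map $\B$ is an isometry from $L^2(\R^m)$ into $L^2(\mathrm d\mu)$.

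Suppose that $v$ has no zeros and that $U(0)=\Psi_0u_0$. Given hopping times $T=(t_1<\dots<t_n)$, the surface index $l=l(s)$ starts at $0$ and changes at each $t_j$. The FGA trajectory $\kappa_{s,T}(z)=(Q,P)$ and its action are the continuous solutions of
\begin{equation}\label{eq:flow}
\dot Q=P,\qquad \dot P=-\nabla E_l(Q),\qquad \dot S=\tfrac12|P|^2-E_l(Q)
\end{equation}
with initial values $(q,p,0)$. For fixed $s$ and $T$ the map $\kappa_{s,T}$ is canonical, and $\mathrm dS=P\cdot\mathrm dQ-p\cdot\mathrm dq$. With $\partial_z=\partial_q-i\partial_p$ and $Z_{kj}=\partial_{z_k}(Q_j+iP_j)$, the amplitude and the hopping coefficients are
\[
a=\det(Z/2)^{1/2}\exp\Bigl(-\int_0^sP\cdot d_{ll}(Q)\ud s'\Bigr),\qquad
\tau_j=-P(t_j)\cdot d_{l(t_j+)\,l(t_j-)}(Q(t_j)).
\]
The square root is continuous in time, with $a(0)=1$.

Fix a compact set $K\subset\R^{2m}$ and a smooth function $0\le\chi\le1$ supported in $K$. For a symbol $c=c(s,T,z,x)$ define
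\[
\mathcal I_s[c](x)=\sum_{n\ge0}\int_{0<t_1<\dots<t_n<s}\ud T\int c\,e^{iS/\veps}g_{\kappa_{s,T}(z)}(x)\,\B u_0(z)\ud\mu(z).
\]
The FGA-SH wave function is
\begin{equation}\label{eq:FGA}
U_\FGA(s)=\mathcal I_s[b\,\Psi_l(x)],\qquad b=\chi(z)\,a\,\tau_1\cdots\tau_n .
\end{equation}
In \cite{LZ} the cutoff is $\one_K$. We use a smooth one in order to integrate by parts. The effect of this change is bounded by \eqref{eq:stable} below, applied to $\chi-\one_K$.

\section{A corrected stochastic representation}\label{sec:prob}

\subsection{Wave packets adapted to the crossing}

In this section $v$ may vanish. Put $\gamma_r=(|v|^2+r^2)^{1/2}$ and $\gamma=\gamma_{\sqrt\veps}$. Kato's generator and its regularization are the anti-Hermitian matrices
\[
\K_j=[\partial_j\Pi_l,\Pi_l]=\frac{[\partial_jv\cdot\sigma,\,v\cdot\sigma]}{4|v|^2},\qquad
\Gamma_j=\frac{[\partial_jv\cdot\sigma,\,v\cdot\sigma]}{4\gamma^2}.
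\]
The matrix $p\cdot\K$ interchanges $\Ran\Pi_0$ and $\Ran\Pi_1$, and it is $|p\cdot d_{01}|$ times a unitary matrix.

Let $\iota=0$ when \eqref{eq:cod1} is assumed, and $\iota=1$ otherwise. For a large constant $M\ge1$, set
\[
\eta(q)=\bigl(M+\iota\log(1+1/\gamma(q))\bigr)^{-1/2},\qquad \omega(q)=\sqrt\veps\,\eta(q).
\]
Our wave packets are $\Phi_z\xi$, with $\xi\in\C^2$ and
\[
\Phi_z(x)=e^{ip\cdot(x-q)/\veps}G_q(x-q),\qquad
G_q(y)=(\pi\omega(q)^2)^{-m/4}e^{-|y|^2/2\omega(q)^2}e^{y\cdot\Gamma(q)} .
\]
They satisfy $\|\Phi_z\xi\|=|\xi|$. In codimension one the width is frozen. In general it shrinks by a logarithmic factor near the crossing.

If $(z,S)$ solves \eqref{eq:flow}, direct differentiation gives
\begin{equation}\label{eq:packet}
\Bigl(\partial_s+\frac i\veps H\Bigr)e^{iS/\veps}\Phi_z\xi=e^{iS/\veps}\bigl(\Phi_z\dot\xi+\mathcal R_{z,l}\,\xi\bigr),
\end{equation}
where, with $y=x-q$ and with $\nabla_q$ taken at fixed $y$,
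\begin{equation}\label{eq:R}
\mathcal R_{z,l}(x)=e^{ip\cdot y/\veps}\Bigl[p\cdot\nabla_q-\frac{i\veps}2\Delta_y+\frac i\veps\bigl(V(q+y)-E_l(q)-y\cdot\nabla E_l(q)\bigr)\Bigr]G_q(y).
\end{equation}

We next expand a Schwartz function $f$ in these packets around a base point $z$. Fix a smooth $\psi$ supported in the unit ball of $\R^m$, with $\int\psi=1$. For $\zeta=(\zeta_1,\zeta_2)\in\R^{2m}$ and $\omega=\omega(q)$, let
\begin{gather*}
z^\zeta=(q',p')=(q+\omega\zeta_1,\ p+\veps\zeta_2/\omega),\\
c_z[f](\zeta)=(2\pi\omega)^{-m}\int e^{-ip'\cdot y/\veps}\,\psi(y/\omega)\,G_{q'}(y)^{-1}f(q'+y)\ud y .
\end{gather*}
Fourier inversion in $p'$, followed by integration in $q'$, gives $f=\int\Phi_{z^\zeta}\,c_z[f](\zeta)\ud\zeta$.

Let $\nu$ be the probability density proportional to $\jb\zeta^{-2m-1}$. To \emph{resample $f$ at $z$} means to draw $\zeta$ from $\nu$ and $l'$ uniformly from $\{0,1\}$, and to move to the state
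\begin{equation}\label{eq:resample}
(z^\zeta,l',\xi'),\qquad \xi'=2\nu(\zeta)^{-1}\Pi_{l'}(q')\,c_z[f](\zeta).
\end{equation}
The new packet has mean $\E\,\Phi_{z^\zeta}\xi'=f$.

\subsection{The hopping process}

Let $\mathcal Z=\int_K|\B U(0)|\ud\mu$. Draw $z$ from the probability measure $\mathcal Z^{-1}\one_K|\B U(0)|\ud\mu$, and put $\xi_0=\B U(0)(z)/|\B U(0)(z)|$. Resample $g_z\xi_0$ at $z$ and set $S=0$. The state $(z,l,\xi,S)$ then evolves by three rules.
\begin{itemize}
\item \emph{Drift.} Between events, $(z,S)$ solves \eqref{eq:flow} and $\dot\xi=(p\cdot\K+|p\cdot d_{01}|+\lambda)\xi$, where
\begin{equation}\label{eq:lambda}
\lambda(q)=\eta^{-2}+\eta\sqrt\veps\,\gamma^{-2}+\eta^2\bigl(|\Gamma|+\iota\gamma^{-1}\bigr).
\end{equation}
\item \emph{Hops.} At rate $|p\cdot d_{01}|$, replace $l$ by $1-l$ and $\xi$ by $-(p\cdot\K)\xi/|p\cdot d_{01}|$.
\item \emph{Jumps.} At rate $\lambda$, resample $-\lambda^{-1}\mathcal R_{z,l}\,\xi$ at $z$.
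\end{itemize}
The action is continuous, and $\xi$ always belongs to $\Ran\Pi_l(q)$. We stop at the first time $s_*$ at which the total length of the jumps of $z$, including the initial one, exceeds a fixed $\rho>0$. The corrected path integral is
\begin{equation}\label{eq:PI}
U_\PI(s)=\mathcal Z\,\E\bigl[\one_{\{s<s_*\}}\Upsilon_s\bigr],\qquad \Upsilon_s=e^{iS/\veps}\Phi_{z_s}\xi_s .
\end{equation}
It is linear in $U(0)$, because the rates and the law of the jumps do not involve $\xi$.

The flows and the hops are those of \cite[Section 3]{LZ}. Writing $\xi$ as a multiple of $\Psi_l(q)$, one recovers the geometric phase, the factors $\tau_j/|\tau_j|$ and the weight $\exp\int|p\cdot d_{01}|$ of that paper. The Jacobian of the flow is no longer needed. In exchange, each jump requires one evaluation of the explicit integral $c_z$.

\section{Convergence through crossings}\label{sec:main}

\subsection{Assumptions and main theorems}

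The potential may depend on $\veps$ and on other parameters. The constants in our estimates depend only on $m$, the final time $t$, the choices of $K,\chi,\psi$, and the bounds in the hypotheses. In particular they do not depend on $\veps$ or $\delta$.

\begin{hyp}\label{A1}
The functions $v_0,F,v$ are smooth, and $|\partial^\alpha(v_0,F,v)(x)|\le C_\alpha\jb x^{C_\alpha}$ for all $\alpha$. The zero set of $v$ is empty or is a submanifold of codimension at least two. The operator $H$ is a self-adjoint realization of \eqref{eq:SE} whose domain contains the Schwartz space.
\end{hyp}

A \emph{$\rho$-trajectory} is a path of duration at most $t$ that starts in $K$ and follows \eqref{eq:flow} in $\{v\ne0\}$, with finitely many changes of surface and finitely many jumps in phase space. The total length of the jumps is at most $\rho$. FGA trajectories are $0$-trajectories.

\begin{hyp}\label{A2}
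All $\rho$-trajectories lie in a compact set $K_t\subset\{|z|\le C\}$ on which
\begin{equation}\label{eq:trans}
|v(q)|^2+|p\cdot\nabla v(q)|^2\ge c_0>0 .
\end{equation}
\end{hyp}

The next assumption is used only for the unchanged algorithm.

\begin{hyp}\label{A3}
We have $|v|\ge\delta$ with $0<\delta\le1$. The phases of the eigenvectors are chosen so that $|\partial^\alpha\Psi_l(x)|\le C_\alpha\jb x^{C_\alpha}|v(x)|^{-|\alpha|}$ for all $\alpha$.
\end{hyp}

The bound on $\Psi_l$ is automatic for real potentials and real eigenvectors. We put $\Lambda(r)=1$ when \eqref{eq:cod1} is assumed (with the same $\delta$ as in Assumption~\ref{A3}, if that is in force), and $\Lambda(r)=\log(3/r)$ otherwise.

\begin{theorem}\label{thm:upper}
Suppose that Assumptions~\ref{A1}--\ref{A3} hold with $\rho=0$. Let $u_0\in L^2(\R^m)$, $U(0)=\Psi_0u_0$ and $\ein=\|\B^*\chi\B u_0-u_0\|$. Then
\[
\sup_{0\le s\le t}\|U_\FGA(s)-U(s)\|\le C\Lambda(\delta)^C\min\Bigl\{1,\frac\veps{\delta^2}\Bigr\}\|u_0\|+\ein .
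\]
\end{theorem}

The rate is sharp over the whole range of $\delta$.

\begin{theorem}\label{thm:lower}
Let $V$ be given by \eqref{eq:LZ}, with real eigenvectors. Fix a sufficiently large $p_0$. Let $K=[-p_0,1]\times[p_0-1,p_0+1]$, and let $\chi=1$ near the points $(0,p_0)$ and $(-p_0/2,p_0)$.
\begin{enumerate}
\item[(i)] Let $u_0=g_{(-p_0/2,p_0)}$. As $\veps\to0$ and $\delta/\sqrt\veps\to0$,
\[
\|\Pi_0U(1)\|\to0,\qquad \|\Pi_0U_\FGA(1)\|=\frac{\pi\sqrt5}{16\,p_0}+O(p_0^{-2})+o(1),
\]
with an absolute constant in the $O$-term.
\item[(ii)] There are $c,\veps_0>0$ with the following property. For all $\veps\le\veps_0$ and $0<\delta\le1$, at least one of the data $u_0=g_{(0,p_0)}$ and $u_0=g_{(-p_0/2,p_0)}$ gives
\[
\sup_{0\le s\le1}\|U_\FGA(s)-U(s)\|\ge c\min\{1,\veps/\delta^2\}.
\]
For both data $\ein=O(e^{-c/\veps})$.
\end{enumerate}
\end{theorem}

The corrected path integral has no such threshold.

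\begin{theorem}\label{thm:PI}
Suppose that Assumptions~\ref{A1} and \ref{A2} hold with some $\rho>0$, and fix $M$ sufficiently large. Let $U(0)\in L^2(\R^m;\C^2)$ and $\ein=\|\B^*\one_K\B U(0)-U(0)\|$. Then, for every $N$ and all $0\le s\le t$,
\[
\|U_\PI(s)-U(s)\|\le C_N\veps^N\|U(0)\|+\ein,\qquad
\E\bigl[\one_{\{s<s_*\}}\|\Upsilon_s\|^2\bigr]\le C\Lambda(\veps)^C .
\]
\end{theorem}

The process does not depend on $N$. With $N_{\rm traj}$ independent trajectories, the root mean square sampling error is at most $C\Lambda(\veps)^C\mathcal Z N_{\rm traj}^{-1/2}$. For a normalized coherent state, $\mathcal Z\le2^m$.

If the process is restarted a fixed number of times, transversality is needed only where the exact solution lives.

\begin{corollary}\label{cor:restart}
Suppose that Assumption~\ref{A1} holds and that \eqref{eq:trans} holds on $K$. Given $t$, fix $\rho$ small, then an integer $J$ large, then $M$ large. Let $\mathcal E$ be the map $U(0)\mapsto U_\PI(t/J)$. Then, for every $N$,
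\[
\|\mathcal E^JU(0)-U(t)\|\le C_N\veps^N\|U(0)\|+C\max_{0\le j<J}\|\B U(jt/J)\|_{L^2(K^c,\,\mathrm d\mu)} .
\]
The estimator obtained by using each sample as the initial datum of the next step has second moment at most $C\Lambda(\veps)^C\mathcal Z^2$.
\end{corollary}

\subsection{Examples}

\noindent\textbf{Example 1. Bounded coupling.} Take a $2\times2$ potential satisfying the hypotheses of \cite[Theorem 5.1]{LZ}, supplemented by polynomial bounds on the derivatives at infinity. Choose $v_i=\jb{\Psi_1,\sigma_i\Psi_1}$ and $F=(E_1-E_0)/2$. Then $|v|=1$, so \eqref{eq:cod1}, \eqref{eq:trans} and Assumption~\ref{A3} hold with $\delta=1$, whatever the gap. The set $K_t$ is bounded because the surfaces are subquadratic. Theorem~\ref{thm:upper} gives the bound $C\veps+\ein$ of Lu and Zhou, and Theorem~\ref{thm:PI} gives $C_N\veps^N+\ein$ with bounded variance.

\smallskip
\noindent\textbf{Example 2. Landau--Zener crossing.} For \eqref{eq:LZ} we have $v=(\delta,0,x)$, and \eqref{eq:cod1} holds. Since $|E_l'|\le1$, Assumption~\ref{A2} holds if $\min_K|p|>t+\rho$. Theorem~\ref{thm:PI} covers all $0<\delta\le1$, including $\delta\asymp\sqrt\veps$, with bounded variance.

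\smallskip
\noindent\textbf{Example 3. Conical intersection.} Let $m=2$, $v_0=0$, $F=1$ and $v=(x_1,x_2,\delta)$. Assumption~\ref{A2} again holds if $\min_K|p|>t+\rho$. Theorem~\ref{thm:PI} applies uniformly for $0\le\delta\le1$. For $\delta>0$, Theorem~\ref{thm:upper} applies with eigenvectors that are smooth functions of $v/|v|$ on the closed upper hemisphere.

\smallskip
These examples also show the limits of any variance bound for Gaussians of frozen width. Fix $\delta>0$ and let $\veps\to0$. By the time-dependent Born--Oppenheimer theorem \cite{Hag80}, the solution with datum $g_z\Psi_0(q)$ is asymptotic to a Gaussian with phase space covariance $\frac\veps2\mathcal J\mathcal J^T$, where $\mathcal J$ is the Jacobian of the flow on $E_0$. Its overlap with any $g_{z'}$ is at most $C|\mathcal J|^{-1/2}+o(1)$. A representation $U(t)=\E[g_{z'}\xi]+o(1)$ therefore forces $\E|\xi|\ge c|\mathcal J|^{1/2}$ for small $\veps$.

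In Example 2, the non-transversal point $z=(0,0)$ has $|\mathcal J|\ge e^{t/\sqrt\delta}$. In Example 3, along a trajectory passing through the origin on the $x_1$-axis, the transverse variation solves $\ddot y=(x_1^2+\delta^2)^{-1/2}y$, so $|\mathcal J|\ge c\log(1/\delta)$. Hence uniformly bounded weights are impossible if either \eqref{eq:trans} or \eqref{eq:cod1} is simply dropped.

We do not know whether the logarithm in Theorem~\ref{thm:upper} is necessary. We have not tracked the dependence of the constants on $m$ or $t$.

\section{Convergence proofs}\label{sec:proof}

In \S\ref{sec:prelim} we bound the time spent near the crossing by classical and quantum particles. Theorem~\ref{thm:upper} is proved in \S\ref{sec:abs} and \S\ref{sec:error}, Theorem~\ref{thm:lower} in \S\ref{sec:lower}, and Theorem~\ref{thm:PI} in \S\ref{sec:PI}.

\subsection{Preliminaries}\label{sec:prelim}

Here we use Assumptions~\ref{A1} and \ref{A2}. Note that $\nabla E_l$ is bounded on $K_t$. Let $K'$ be a neighborhood of $K_t$ of fixed thickness on which \eqref{eq:trans} holds with $c_0/2$. Let $\chi_1\in C_c^\infty(\R^{2m})$ be nonnegative and equal to $1$ on $K'$. For $0<r\le1$ define
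\[
A_r(z)=\chi_1(z)\sum_{i=1}^3\bigl(p\cdot\nabla v_i(q)\bigr)\arctan\bigl(v_i(q)/r\bigr).
\]
Up to bounded terms, $p\cdot\nabla_qA_r$ equals $\chi_1\sum_i(p\cdot\nabla v_i)^2r/(r^2+v_i^2)$. This is at least $\chi_1|p\cdot\nabla v|^2r/\gamma_r^2$. Since $|v|^2r/\gamma_r^2\le1$, we obtain
\begin{equation}\label{eq:escape}
p\cdot\nabla_qA_r\ge\frac{c_0}2\one_{K'}\frac r{\gamma_r^2}-C,\qquad
|\partial_p^\alpha A_r|+r|\nabla_q\partial_p^\alpha A_r|\le C_\alpha .
\end{equation}

\begin{lemma}\label{lem:passage}
Consider a $\rho$-trajectory with $n$ jumps at positive times, whose position increments have lengths $\ell_1,\dots,\ell_n$. For $0<r\le1$ and $M\ge1$,
\begin{align}
\int\frac r{\gamma_r^2}\ud s&\le C+C\sum_j\min\{1,\ell_j/r\},\label{eq:pa}\\
\int|P\cdot d_{01}|\ud s&\le C(1+n),\label{eq:pb}\\
\int\frac{\ud s}{\gamma_r\,(M+\log(1+1/\gamma_r))}&\le C+C\log\log\frac3r+\frac CM\sum_j\log(2+\ell_j/r).\label{eq:pc}
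\end{align}
The constants do not depend on $r$, on $M$, or on the number of changes of surface.
\end{lemma}

\begin{proof}
Between jumps, $\frac{\mathrm d}{\mathrm ds}A_r=P\cdot\nabla_qA_r+O(1)$. The $j$th jump changes $A_r$ by at most $C\min\{1,\ell_j/r\}$ plus $C$ times the length of the momentum increment. These lengths add up to at most $\rho$. So \eqref{eq:pa} follows from \eqref{eq:escape}.

For \eqref{eq:pb} put $u(s)=v(Q(s))$. Between jumps $u$ is $C^1$, with $|\dot u|+|\ddot u|\le C$ and $|u|^2+|\dot u|^2\ge c_0$. Cut the time interval into at most $C(1+n)$ intervals without jumps, each shorter than a small constant. On one of them, let $|u|$ attain its minimum $u_{\min}$ at $s_1$. If $u_{\min}^2\ge c_0/2$, the integrand is bounded. Otherwise $|\dot u(s_1)|^2\ge c_0/2$, and hence $2|u(s)|\ge|u(s)-u(s_1)|\ge c|s-s_1|$. Using also $\frac{\mathrm d}{\mathrm ds}(u\times\dot u)=u\times\ddot u$, we get
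\[
|u|^2\ge c\bigl(u_{\min}^2+|s-s_1|^2\bigr),\qquad |u\times\dot u|\le C\bigl(u_{\min}+|s-s_1|^2\bigr).
\]
By \eqref{eq:rate}, the integral over this interval is bounded.

Finally, the integrand in \eqref{eq:pc} is at most
\[
C+C\int_r^1\frac{r'}{\gamma_{r'}^2}\,\frac{\ud r'}{r'(M+\log(1/r'))}.
\]
To see this when $\gamma_r\le1/2$, keep only $r'\in[\gamma_r,2\gamma_r]$. Now apply \eqref{eq:pa} and integrate in $r'$.
\end{proof}

The same function $A_r$ gives the quantum version of \eqref{eq:pa}.

\begin{lemma}\label{lem:smoothing}
For $f\in L^2$, $f_s=e^{-isH/\veps}f$ and $0<r\le1$,
\[
\int_0^t\int_{K'}\frac r{\gamma_r^2}\,|\B f_s|^2\ud\mu\ud s\le C(1+\veps/r)\|f\|^2 .
\]
\end{lemma}

\begin{proof}
The operator $\mathcal A=\B^*A_r\B$ has norm at most $C$, and its kernel is a Schwartz function. The kernel $k_z=g_z(x)\overline{g_z(x')}$ satisfies
\[
-\tfrac{i\veps}2(\Delta_x-\Delta_{x'})k_z=-\bigl(p\cdot\nabla_q+\tfrac\veps2\nabla_p\cdot\nabla_q\bigr)k_z .
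\]
Therefore
\[
\tfrac i\veps\bigl[-\tfrac{\veps^2}2\Delta,\mathcal A\bigr]=\B^*\bigl(p\cdot\nabla_qA_r-\tfrac\veps2\nabla_p\cdot\nabla_qA_r\bigr)\B .
\]
Integration by parts in $p$ gives $|\mathcal A(x,x')|\le C_N\veps^{-m}\jb{(x-x')/\veps}^{-N}\jb x^{-N}$, uniformly in $r$. Since $\mathcal A$ is scalar, $[V,\mathcal A]$ has kernel $(V(x)-V(x'))\mathcal A(x,x')$. Schur's test gives $\|[V,\mathcal A]\|\le C\veps$. Now integrate $\frac{\mathrm d}{\mathrm ds}\jb{f_s,\mathcal Af_s}=\frac i\veps\jb{f_s,[H,\mathcal A]f_s}$ and use \eqref{eq:escape}.
\end{proof}

\subsection{Absolute convergence of the FGA-SH series}\label{sec:abs}

In this subsection and the next we add Assumption~\ref{A3}. We write $\Lambda=\Lambda(\delta)$, and $\lesssim$ stands for an inequality up to a factor $C\Lambda^C$. Put
\[
w=1+\delta|v|^{-2}+\iota|v|^{-1},\qquad
\bar\tau=2|p\cdot d_{01}|+2\delta|v|^{-2},\qquad
\mathcal P=\prod_{j=1}^n\bar\tau\bigl(Q(t_j),P(t_j)\bigr).
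\]
We have $\delta|v|^{-2}\le2\delta/\gamma_\delta^2$ and $|v|^{-1}\le C+C\int_\delta^1\gamma_r^{-2}\ud r$. Lemma~\ref{lem:passage} therefore gives, along every FGA trajectory from $K$,
\begin{equation}\label{eq:wint}
\int_0^t\bar\tau\ud s\le C,\qquad \int_0^tw\ud s\le C\Lambda .
\end{equation}
For $|\alpha|\ge1$ we have $|\partial^\alpha E_l|\le C\jb x^C|v|^{1-|\alpha|}$, and for all $\alpha$ we have $|\partial^\alpha d_{l'l}|\le C\jb x^C|v|^{-1-|\alpha|}$. On $K_t$ we also have $|\nabla^2E_l|\le C(1+|\nabla(v/|v|)|)\le Cw$.

\begin{proposition}\label{prop:symbols}
Uniformly in $n$, $T$, $s\le t$ and $z\in K$, the derivatives with respect to $(q,p)$ satisfy
\[
|\partial^\alpha\nabla\kappa_{s,T}|+|\partial^\alpha Z^{-1}|+|\partial^\alpha a|\lesssim\delta^{-|\alpha|},\qquad
|\partial^\alpha b|\lesssim\delta^{-|\alpha|}\mathcal P .
\]
\end{proposition}

\begin{proof}
The linearized flow is $\ddot y=-\nabla^2E_l(Q)y$. If $\iota=0$, its propagator is bounded by \eqref{eq:wint} and Gronwall's inequality. If $\iota=1$, put $h=1+\log(1+1/\gamma_\delta(Q))$. Since $|\dot h|+|\nabla^2E_l|\le C/\gamma_\delta$, the logarithmic derivative of $h|y|+|\dot y|$ is at most
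\[
h+\frac C{h\gamma_\delta}\le C+\frac C{h\gamma_\delta}.
\]
By \eqref{eq:pc} its integral is at most $C+C\log\Lambda$. As $1\le h\le C\Lambda$, the propagator between any two times is $\lesssim1$.

For $|\alpha|\ge2$, $\partial^\alpha Q$ solves the linearized equation with a source. The source is a sum of terms $\nabla^{k+1}E_l\,\partial^{\alpha_1}Q\cdots\partial^{\alpha_k}Q$ with $k\ge2$. By induction each of them is $\lesssim|v|^{-k}\delta^{k-|\alpha|}\le\delta^{1-|\alpha|}\,\delta|v|^{-2}$. Duhamel's formula and \eqref{eq:wint} give the bound on $\kappa_{s,T}$.

For a complex solution $y$ of the linearized equation, $|y+i\dot y|^2-|y-i\dot y|^2$ is conserved. The initial values $(y,\dot y)=(c,-ic)$ give $|Z^Tc|\ge2|c|$. Hence $|Z^{-1}|\le1/2$ and $|\det(Z/2)|\ge1$, and the bounds on $Z^{-1}$ and $\det(Z/2)^{1/2}$ follow.

For $|\alpha|\ge1$, the chain rule gives
\[
|\partial^\alpha(P\cdot d_{l'l}(Q))|\lesssim\delta^{-|\alpha|}\,\delta|v(Q)|^{-2}.
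\]
Together with \eqref{eq:wint}, this bounds the derivatives of the unimodular factor in $a$. It also bounds the derivatives of $\tau_j$. Finally, $\partial^\alpha b$ is a sum of at most $(n+2)^{|\alpha|}\le C_\alpha2^n$ products, and in each of them at most $|\alpha|$ factors are differentiated. The factor $2^n$ is included in $\mathcal P$.
\end{proof}

We write $\int_{(s)}\ud T$ for the sum over $n$ of the integrals over $0<t_1<\dots<t_n<s$.

\begin{lemma}\label{lem:sums}
For $z\in K$, $s\le t$ and any measurable $\varphi\ge0$,
\begin{gather}
\int_{(s)}\mathcal P\ud T\le C,\qquad \int_0^t\int_{(s)}\mathcal P\,w(Q)\ud T\ud s\le C\Lambda,\label{eq:forward}\\
\int_K\int_{(s)}\mathcal P\,\varphi(\kappa_{s,T}(z))\ud T\ud\mu(z)\le C\int_{K_t}\varphi\ud\mu .\label{eq:backward}
\end{gather}
\end{lemma}

\begin{proof}
The measure $\mathcal P\exp(-\int_0^s\bar\tau)\ud T$ is the law of the hopping times up to time $s$ for the process that starts at $z$ and hops at rate $\bar\tau$. The two expressions in \eqref{eq:forward} are thus $\E\exp\int_0^s\bar\tau$ and $\E\int_0^tw\exp(\int_0^s\bar\tau)\ud s$. They are bounded by \eqref{eq:wint}.

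In \eqref{eq:backward}, make the measure preserving substitution $z'=\kappa_{s,T}(z)$ for each $T$. Fix $z'\in K_t$ and the final surface. On the histories that lead back to $K\times\{0\}$, the function $\mathcal P\exp(-\int_0^s\bar\tau)$ is the density of the hopping times of the same process run backward from $z'$. Its integral is at most one. These histories are FGA trajectories from $K$, so $\int_0^s\bar\tau\le C$ on them.
\end{proof}

Pair \eqref{eq:FGA} with $f\in L^2$, and apply the Cauchy--Schwarz inequality for the measure $\mathcal P\ud T\ud\mu$. Lemma~\ref{lem:sums}, with $\varphi=\sum_l|\B(\Psi_l^*f)|^2$, gives
\begin{equation}\label{eq:stable}
\|U_\FGA(s)\|\lesssim\|\chi\B u_0\|_{L^2(\mathrm d\mu)} .
\end{equation}
This holds for all $\veps$ and $\delta$, and it uses no smoothness of $\chi$.

\subsection{The approximation error of FGA-SH}\label{sec:error}

Suppose that $\veps\le C_*\delta^2$ for some fixed $C_*$, on which the constants may depend. For $q$ in a bounded set and all $x$, Assumptions~\ref{A1} and \ref{A3} give
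\begin{equation}\label{eq:slow}
\frac{|v(x)|}{|v(q)|}+\frac{|v(q)|}{|v(x)|}\le C\jb{(x-q)/\sqrt\veps}^C .
\end{equation}

\begin{proposition}\label{prop:residual}
The residual $R(s)=(i\veps\partial_s-H)U_\FGA(s)$ equals $\mathcal I_s[\mathsf r]$ for a symbol $\mathsf r$ supported in $z\in K$. For every $\beta$,
\[
|(\sqrt\veps\,\partial_x)^\beta\mathsf r|\lesssim\frac{\veps^2}{\delta^2}\,w(Q)\,\mathcal P\,\jb{(x-Q)/\sqrt\veps}^{C_\beta}.
\]
\end{proposition}

\begin{proof}
For fixed $\veps$ and $\delta$, the series \eqref{eq:FGA} and its time derivative converge in the Schwartz space, since the $n$th simplex has volume $s^n/n!$. Put
\[
y=x-Q,\qquad X=Z^{-1}\partial_zQ,\qquad \Theta=\tfrac12\bigl(I-\nabla^2E_l(Q)\bigr).
\]
The identity $X+iZ^{-1}\partial_zP=I$ gives $i\dot b=b\,\bigl(\frac m2-\tr(X\Theta)-iP\cdot d_{ll}(Q)\bigr)$. Differentiating the upper limit in the term with $n+1$ hops adds $-i\veps b\,P\cdot d_{1-l,l}(Q)\Psi_{1-l}(x)$ to the term with $n$ hops. Hence $R(s)=\mathcal I_s[\mathsf r_0]$, where
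\begin{equation}\label{eq:r0}
\begin{aligned}
\mathsf r_0={}&b\,\Psi_l(x)\Bigl[y\cdot\Theta y-\veps\tr(X\Theta)-\sum_{|\alpha|=3}\frac{\partial^\alpha E_l(Q)}{\alpha!}y^\alpha-R_4\Bigr]+\frac{\veps^2}2\,b\,\Delta\Psi_l(x)\\
&+\veps b\sum_{l'}\Psi_{l'}(x)\bigl[(iP-y)\cdot d_{l'l}(x)-iP\cdot d_{l'l}(Q)\bigr].
\end{aligned}
\end{equation}
Here $R_4$ is the fourth order Taylor remainder of $E_l$ at $Q$.

The function $\mathcal G=e^{iS/\veps}g_{\kappa_{s,T}(z)}(x)\B u_0(z)$ satisfies $\veps\partial_z\mathcal G=Zy\,\mathcal G$. Put $L_jc=-\sum_k\partial_{z_k}((Z^{-1})_{jk}c)$, and write $c\sim c'$ if $\mathcal I_s[c]=\mathcal I_s[c']$. For $c$ independent of $x$ and compactly supported in $z$, integration by parts gives the exact identities
\begin{align*}
cy_j&\sim\veps L_jc,\qquad\qquad cy_jy_k\sim\veps cX_{jk}+\veps^2L_kL_jc,\\
cy_iy_jy_k&\sim\veps^2\bigl[X_{jk}L_ic+L_k(cX_{ij})+L_j(cX_{ik})\bigr]+\veps^3L_kL_jL_ic .
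\end{align*}
By Proposition~\ref{prop:symbols}, each $L_j$ costs a factor $\lesssim\delta^{-1}$. We apply these identities to three groups of terms in \eqref{eq:r0}.
\begin{itemize}
\item For the quadratic term, $c=b\Theta_{jk}$ and $|\partial^\alpha c|\lesssim\delta^{-|\alpha|}w\mathcal P$. The contribution of order $\veps$ cancels the trace.
\item For the cubic terms, $|\partial^\alpha c|\lesssim\delta^{-1-|\alpha|}w\mathcal P$.
\item The last bracket vanishes at $y=0$. Its linear part, multiplied by $b$, also has coefficients with $|\partial^\alpha c|\lesssim\delta^{-1-|\alpha|}w\mathcal P$.
\end{itemize}
In each case the result is $\lesssim\veps^2\delta^{-2}w\mathcal P$.

There remain $R_4$, the term with $\Delta\Psi_l$, and the second order Taylor remainder of the last bracket. By \eqref{eq:slow}, they are $\lesssim\veps^2|v(Q)|^{-3}\mathcal P\jb{y/\sqrt\veps}^C$, and $|v|^{-3}\le\delta^{-2}w$. Applying $\sqrt\veps\,\partial_x$ preserves all these bounds, because $\sqrt\veps\le C|v|$.
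\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $\veps\ge\delta^2$, use \eqref{eq:stable}. Otherwise let $\|f\|=1$ and $f_s=e^{-isH/\veps}f$. By Duhamel's formula it suffices to show
\begin{equation}\label{eq:goal}
\int_0^t|\jb{f_s,R(s)}|\ud s\lesssim\veps^2\delta^{-2}\|u_0\| .
\end{equation}
For a large fixed $N$, let
\[
f_s^\sharp(z)=\int\jb{(z-z')/\sqrt\veps}^{-N}|\B f_s(z')|\ud\mu(z').
\]
Expand $f_s$ in coherent states, and integrate by parts in $x$ in $\jb{g_{z'},\mathsf r\,g_{(Q,P)}}$. Proposition~\ref{prop:residual} yields
\[
|\jb{f_s,\mathsf r\,g_{(Q,P)}}|\lesssim\veps^2\delta^{-2}\,w(Q)\,\mathcal P\,f_s^\sharp(Q,P).
\]
Apply the Cauchy--Schwarz inequality for the measure $w\mathcal P\ud T\ud\mu\ud s$, and then Lemma~\ref{lem:sums}. The left side of \eqref{eq:goal} is
\[
\lesssim\veps^2\delta^{-2}\|u_0\|\Bigl(\int_0^t\int_{K_t}w\,(f_s^\sharp)^2\ud\mu\ud s\Bigr)^{1/2}.
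\]
Next,
\[
\int_{K_t}w(q)\jb{(z-z')/\sqrt\veps}^{-N}\ud\mu(z)\le C+C\one_{K'}(z')\,w(q').
\]
For $z'\in K'$ this follows from \eqref{eq:slow}. For $z'\notin K'$ it follows from $|z-z'|\ge c$ and $w\le C\veps^{-1/2}$. By Jensen's inequality, the double integral above is therefore at most $C+C\int_0^t\int_{K'}w|\B f_s|^2\ud\mu\ud s$. This is at most $C\Lambda$, by Lemma~\ref{lem:smoothing} and the two inequalities preceding \eqref{eq:wint}.
\end{proof}

\subsection{The lower bound}\label{sec:lower}

In the setting of Theorem~\ref{thm:lower}, write $E(x)=(x^2+\delta^2)^{1/2}$, so that $E_l=(2l-1)E$. All FGA trajectories satisfy $|P-p_0|\le2$. If $u_0=g_{z_*}$ and $z=z_*+\sqrt\veps\,\zeta$, then
\begin{equation}\label{eq:gaussweight}
|\B u_0|\ud\mu=(2\pi)^{-1}e^{-|\zeta|^2/4}\ud\zeta .
\end{equation}
In particular $\ein=O(e^{-c/\veps})$. Let $\Psi_0u^{(0)}$ be the term of \eqref{eq:FGA} without hops.

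We compare an FGA trajectory $(Q,P,S)$ with a reference trajectory $(Q_*,P_*,S_*)$ that starts in $K$ and has no hops. Put
\[
\mathsf q=\frac{Q-Q_*}{\sqrt\veps},\quad \mathsf p=\frac{P-P_*}{\sqrt\veps},\quad
\phi=\frac{S-S_*-P_*(Q-Q_*)}\veps,\quad Y=\frac{x-Q_*}{\sqrt\veps}.
\]
Then
\begin{equation}\label{eq:frame}
e^{iS/\veps}g_{(Q,P)}(x)=e^{i(S_*+P_*(x-Q_*))/\veps}\,(\pi\veps)^{-1/4}e^{i\phi+i\mathsf p(Y-\mathsf q)-(Y-\mathsf q)^2/2}.
\end{equation}
From \eqref{eq:flow} and Taylor's formula,
\begin{equation}\label{eq:compare}
\dot{\mathsf q}=\mathsf p,\qquad
|\dot{\mathsf p}|\le\bar E|\mathsf q|+\frac{2l}{\sqrt\veps},\qquad
|\dot\phi-\tfrac12\mathsf p^2|\le\bar E\mathsf q^2+\frac{2lE(Q)}\veps,
\end{equation}
where $\bar E=\int_0^1E''(Q_*+r(Q-Q_*))\ud r$. We have $0\le\bar E\le1/\delta$. Since $\int_\R E''=2$ and all speeds are at least $p_0-2$, we also have $\int_0^1\bar E\ud s\le2/(p_0-2)$.

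\begin{proof}[Proof of Theorem~\ref{thm:lower}\,(i)]
\emph{The exact solution.} Let $u$ solve the scalar equation with potential $x$ and datum $u_0$. It is a Gaussian of width comparable to $\sqrt\veps$, centered at $x_s=-p_0/2+p_0s-s^2/2$. Put
\[
h(x)=\frac{\delta x}{2(x^2+\veps)},\qquad
W=\exp\Bigl(-\frac{i\delta}\veps\int_0^sh(x_{s'})\ud s'\Bigr)\begin{pmatrix}u\\hu\end{pmatrix}.
\]
Up to this phase factor, the two components of $(i\veps\partial_s-H)W$ are
\[
\delta\bigl(h(x_s)-h\bigr)u,\qquad
\Bigl(\delta h(x_s)h-\frac{\delta\veps}{x^2+\veps}+\frac{\veps^2}2h''\Bigr)u+\veps^2h'\partial_xu .
\]
For $\delta\le\sqrt\veps$, both have norm at most $C\delta\veps/(x_s^2+\veps)$. Choose the sign of $\Psi_0$ so that $\Psi_0=(1,0)^T+O(\delta)$ on $x<-1$. Duhamel's formula gives $\|U(1)-W(1)\|\le C\delta/\sqrt\veps+o(1)$. At time $1$ the function $u$ is concentrated in $x>1$, where $h=O(\delta)$ and $\Pi_0=\operatorname{diag}(0,1)+O(\delta)$. Hence $\|\Pi_0U(1)\|\to0$.

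\emph{The hopping measure.} Define $\theta\in(0,\pi)$ by $x=-\delta\cot\theta$. Then $d_{10}=-d_{01}=\pm\theta'/2$ and $E''\ud x=\sin\theta\ud\theta$. For fixed $z$, use $\theta_j=\theta(Q(t_j))$ as variables in place of the $t_j$. The Jacobian is triangular, and for even $n$
\[
\tau_1\cdots\tau_n\ud T=(-1)^{n/2}2^{-n}\ud\theta_1\cdots\ud\theta_n .
\]
Let $\mathfrak m$ be the sum of these signed measures over even $n$, on $0<\theta_1<\dots<\theta_n<\pi$. It has total variation $\cosh(\pi/2)$ and total mass $\cos(\pi/2)=0$. Let $l(\theta)$ be the surface occupied at the angle $\theta$. Counting the hops before and after $\theta$ gives
\[
\int(2l(\theta)-1)\ud\mathfrak m=-\cos\tfrac\theta2\cos\tfrac{\pi-\theta}2-\sin\tfrac\theta2\sin\tfrac{\pi-\theta}2=-\sin\theta .
\]
Thus $\mathsf k=\int_0^\pi(2l(\theta)-1)\sin\theta\ud\theta$ satisfies $\int\mathsf k\ud\mathfrak m=-\pi/2$. Without hops, $\mathsf k=-2$.

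\emph{A fixed history.} Fix $\zeta$, an even $n$, and the angles $\theta_j$. For small $\veps$ and $\delta$, all these angles are reached before time $1$. The trajectory is on the upper surface only while $Q=O(\delta)$, hence for a time $O(\delta)$. Take as reference the trajectory without hops from the same point $z$. By \eqref{eq:compare} and Gronwall's inequality, $\mathsf q,\mathsf p=O(\delta/\sqrt\veps)$ and $\phi=O(\delta^2/\veps)$. So the two Gaussians \eqref{eq:frame} differ by $o(1)$ in $L^2$.

Their amplitudes, however, differ. Gronwall's inequality gives $\partial_zQ=1-is+O(p_0^{-1})$, and
\[
Z(1)=2-i-\int_0^1(1-s+i)\,E_l''(Q)\,\partial_zQ\ud s .
\]
Here $E_l''\ud s=(2l-1)P^{-1}\sin\theta\ud\theta$, and each fixed angle is reached at a time $s=\frac12+O(p_0^{-1})+o(1)$. Therefore
\[
Z(1)=(2-i)\Bigl(1-\frac{1+2i}{4p_0}\mathsf k\Bigr)+O(p_0^{-2})+o(1).
\]
The ratio of $a(1)$ to the amplitude without hops is then $1-\frac{1+2i}{8p_0}(\mathsf k+2)+O(p_0^{-2})+o(1)$. The constants in these $O$-terms are absolute.

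\emph{Summation.} The amplitudes are uniformly bounded. By \eqref{eq:gaussweight} and dominated convergence,
\[
\Pi_0U_\FGA(1)=\frac{\pi(1+2i)}{16\,p_0}\,\Psi_0u^{(0)}(1)+O(p_0^{-2})+o(1)\qquad\text{in }L^2 .
\]
It remains to find $\|u^{(0)}(1)\|$. Take as reference the trajectory from $z_*$. By \eqref{eq:compare} with $l=0$, the variables $\mathsf q,\mathsf p,\phi$ differ from their values for zero potential by $O(\jb\zeta^2/p_0)$. The amplitude differs by $O(1/p_0)$. For zero potential and $\chi=1$ the frozen Gaussian approximation is exact, since the symbol $\mathsf r$ constructed in Proposition~\ref{prop:residual} then vanishes. Hence \eqref{eq:frame} gives $\|u^{(0)}(1)\|=1+O(p_0^{-1})+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}\,(ii)]
Fix $p_0$ large. By part (i) there is $c_1>0$ such that, for small $\veps$ and $\delta\le c_1\sqrt\veps$, the error at time $1$ is at least $1/(4p_0)$.

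Now let $\delta\ge c_1\sqrt\veps$ and $u_0=g_{(0,p_0)}$, so that Proposition~\ref{prop:residual} applies. We work on $0\le s\le s_0\delta$, with $s_0$ small. Since $w,\bar\tau\le C/\delta$, \eqref{eq:gaussweight} gives $\|R(s)\|\le C\veps^2\delta^{-3}$. It follows that $\|U(s)-U_\FGA(s)\|\le Cs_0+\ein$. The terms with at least one hop contribute $O(s_0)$ to $U_\FGA$ and $O(s_0\veps^2\delta^{-3})$ to $R$. Let $R^{(0)}$ be the $\Psi_0$-component of the term of $\mathcal I_s[\mathsf r]$ without hops. Then
\begin{equation}\label{eq:reduce}
\jb{U(s),R(s)}=\jb{u^{(0)}(s),R^{(0)}(s)}+O\bigl((s_0+\ein)\veps^2\delta^{-3}\bigr).
\end{equation}

We may replace $s$ by $0$ in the inner product on the right. To see this, write both functions in the frame \eqref{eq:frame} of the trajectory from $(0,p_0)$. The common phase factor cancels. By \eqref{eq:compare}, $|\dot{\mathsf q}|+|\dot{\mathsf p}|+|\dot\phi|\le C\jb\zeta^2/\delta$. A time derivative of $b$ or $\mathsf r$ at fixed $y$ costs at most a factor $C/\delta$ in their bounds, by \eqref{eq:flow} and $|E^{(j)}|\le C_j\delta^{1-j}$ for $j\ge1$. So the time derivative of the inner product is $O(\veps^2\delta^{-4})$.

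At $s=0$ we use \eqref{eq:r0}, with $b=\chi$ and $X=1/2$. Since $d_{00}=0$ and $\jb{\Psi_0,\Psi_0''}=-|\Psi_0'|^2$, the $\Psi_0$-component of $\mathsf r_0$ is $\chi$ times
\[
\varrho(x,q)=\frac{y^2}2-\frac\veps4\bigl(1+E''(q)\bigr)+E(x)-E(q)-yE'(q)-\frac{\veps^2}2|\Psi_0'(x)|^2 .
\]
Replacing $\chi$ by $1$ costs $O(e^{-c/\veps})$. Fourier inversion in $p$ then turns the inner product into $\E\,\varrho(x,x-y)$, where $x$ and $y$ are independent centered Gaussians of variance $\veps/2$.

Let $\mathsf n$ be a standard Gaussian and $\varphi(r)=\E\,E(\sqrt r\,\mathsf n)$. Then $\varphi'(r)=\frac12\E\,E''(\sqrt r\,\mathsf n)$. Gaussian integration by parts in $y$ gives
\[
\E\,\varrho\le\varphi(\veps/2)-\varphi(\veps)+\frac\veps2\varphi'(\veps)=\frac{\veps^2}8\varphi''(r)
\]
for some $r\in(\veps/2,\veps)$. Since $r\le\delta^2/c_1^2$,
\[
\varphi''(r)=-\tfrac14\E\bigl[\mathsf n^4(r\mathsf n^2+\delta^2)^{-3/2}\bigr]\le-c\delta^{-3}.
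\]
For $s_0$ and $\veps$ small, \eqref{eq:reduce} thus gives $\operatorname{Re}\jb{U(s),R(s)}\le-c\veps^2\delta^{-3}$ on $[0,s_0\delta]$. Finally $i\veps\frac{\mathrm d}{\mathrm ds}\jb{U,U_\FGA-U}=\jb{U,R}$. The error at time $s_0\delta$ is therefore at least $cs_0\veps/\delta^2-\ein$.
\end{proof}

\subsection{Analysis of the corrected path integral}\label{sec:PI}

We now use only Assumptions~\ref{A1} and \ref{A2}, and write $\Lambda=\Lambda(\veps)$.

\begin{lemma}\label{lem:kernel}
Let $z\in K_t$. For every $N$, with constants independent of $M\ge1$,
\begin{align*}
|c_z[g_z\xi](\zeta)|&\le C_N\,\eta(q)^{-C_N}\jb\zeta^{-N}|\xi|&&\text{for }\xi\in\C^2,\\
|c_z[\mathcal R_{z,l}\xi](\zeta)|&\le C_N\,\lambda(q)\jb\zeta^{-N}|\xi|&&\text{for }v(q)\ne0,\ \xi\in\Ran\Pi_l(q).
\end{align*}
\end{lemma}

\begin{proof}
Write $f(q+y)=(\pi\omega^2)^{-m/4}e^{ip\cdot y/\veps}\varphi(y/\omega)$, and let $\omega'=\omega(q')$. Up to a unimodular factor,
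\[
c_z[f](\zeta)=(2\pi)^{-m}\Bigl(\frac{\omega'}\omega\Bigr)^{m/2}\int e^{-i\zeta_2\cdot Y}\psi(Y)\,e^{(\omega/\omega')^2|Y|^2/2}e^{-\omega Y\cdot\Gamma(q')}\varphi(Y+\zeta_1)\ud Y .
\]
Since $\gamma\ge\sqrt\veps$, the ratio $\gamma(q')/\gamma(q)$ and its inverse are at most $C\jb{\zeta_1}^C$. Hence $(\omega/\omega')^{\pm2}\le C\log(2+|\zeta_1|)$. Also $\omega|\Gamma(q')|\le C\jb{\zeta_1}^C$. The $k$th derivative of the exponential at an anti-Hermitian matrix, taken in anti-Hermitian directions, is bounded by the product of the norms of the directions.

On $|Y|\le1$, the factors multiplying $e^{-i\zeta_2\cdot Y}\varphi$ therefore grow at most polynomially in $\zeta_1$, together with their $Y$-derivatives. Integration by parts bounds $\jb\zeta^N|c_z[f]|$ by a Schwartz seminorm of $\varphi$. For $f=g_z\xi$ we have $\varphi=\eta^{m/2}e^{-\eta^2|Y|^2/2}\xi$, which gives the first claim.

For $f=\mathcal R_{z,l}\xi$ with $|\xi|=1$, we show that every seminorm of $\varphi$ is $O(\lambda)$. At the point $q$,
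\[
|\Gamma|\le C/\gamma,\qquad |\nabla\Gamma|\le C/\gamma^2,\qquad |\nabla\log\omega|\le C\iota\eta^2/\gamma .
\]
The first term of \eqref{eq:R} thus contributes $O(\eta\sqrt\veps\,\gamma^{-2}+\iota\eta^2/\gamma)$. The second contributes $O(\veps/\omega^2)=O(\eta^{-2})$.

The third term contributes $i\veps^{-1}h(\omega Y)e^{-|Y|^2/2}$, where
\[
h(y)=\bigl(V(q+y)-E_l(q)-y\cdot\nabla E_l(q)\bigr)e^{y\cdot\Gamma}\xi .
\]
Clearly $h(0)=0$. Differentiating $(V-E_l)\Pi_l=0$ gives $(V-E_l)\K_j\xi=-\partial_j(V-E_l)\xi$. Since $\Gamma=(1-\veps/\gamma^2)\K$, it follows that
\[
\partial_jh(0)=\frac\veps{\gamma^2}\,\partial_j(V-E_l)\xi=O(\veps/\gamma^2).
\]
For $|\beta|\ge2$, Leibniz' rule and $|V(q)-E_l(q)|\,|\Gamma|\le C$ give $|(\partial^\beta h)(\omega Y)|\le C(1+|\Gamma|)^{|\beta|-1}\jb Y^C$. As $\omega|\Gamma|\le C$, Taylor's formula shows that the third term contributes $O(\eta\sqrt\veps\,\gamma^{-2}+\eta^2(1+|\Gamma|))$. All three contributions are $O(\lambda)$ by \eqref{eq:lambda}.
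\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PI}]
\emph{The process is well defined.} Before $s_*$ the path is a $\rho$-trajectory. For fixed $\veps$ the rate $\lambda$ is bounded on $K_t$, and the integrated hopping rate is controlled by \eqref{eq:pb}. So there are almost surely finitely many events up to time $t\wedge s_*$, or up to a first visit to $\Sigma=\{v=0\}$.

Such a visit has probability zero. For small $r$, an orbit in $K_t$ that reaches $\Sigma$ first spends a time at least $cr$ within distance $r$ of $\Sigma$. That region has volume $O(r^2)$. By Liouville's theorem, the starting points of such orbits form a null set. The law of $z_s$ is absolutely continuous for each $s$, because the jumps and the hopping times have densities and the flows preserve volume. It remains to apply this at the rational times, one of which would lie between the last event and the visit.

\emph{The weights.} Let $\zeta^0$ be the initial jump variable, and $\zeta^1,\dots,\zeta^n$ those drawn in $(0,s]$. Hops preserve $|\xi|$. By \eqref{eq:resample}, Lemma~\ref{lem:kernel} and \eqref{eq:pb}, there is $C_1\ge1$, independent of $M$ and $N$, such that for $s\le t\wedge s_*$
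\begin{equation}\label{eq:majorant}
|\xi_s|\max_{0\le j\le n}\jb{\zeta^j}^N\le C_{N,M}\Lambda^{C_N}W_s,\qquad
W_s=e^{\int_0^s\lambda}\prod_{j=1}^n\frac{C_1}{2+|\zeta^j|}.
\end{equation}
Here the lemma is used with a large exponent for the longest jump only.

We next claim that
\begin{equation}\label{eq:intlambda}
\int_0^s\lambda\le C_M+C\log\Lambda+\frac{C_2}{\sqrt M}\sum_{j=1}^n\log(2+|\zeta^j|),
\end{equation}
with $C_2$ independent of $M$. The middle term of \eqref{eq:lambda} is handled by \eqref{eq:pa} with $r=\sqrt\veps$, since $\eta\le M^{-1/2}$. If $\iota=0$, then $\eta^{-2}=M$, and \eqref{eq:cod1} gives $|\Gamma|\le C(1+\delta/\gamma_\delta^2)$. We then use \eqref{eq:pa} with $r=\delta$. If $\iota=1$, then $|\Gamma|\le C/\gamma$ and $\eta^{-2}\le C_M+\eta^2/\gamma$. We then use \eqref{eq:pc} with $r=\sqrt\veps$ and $\ell_j\le\sqrt\veps\,|\zeta^j|$. This proves the claim.

Put $\beta=4C_1^2$, and fix $M$ so large that $(\beta+1)C_2\le2\sqrt M$. The counting process $n=n(s)$ has intensity $\lambda$. Hence $\mathcal M_s=\beta^n\exp(-(\beta-1)\int_0^s\lambda)$ is a nonnegative local martingale with $\mathcal M_0=1$. By \eqref{eq:intlambda},
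\[
(2^nW_s)^2=\mathcal M_s\,e^{(\beta+1)\int_0^s\lambda}\prod_{j=1}^n(2+|\zeta^j|)^{-2}\le C\Lambda^C\mathcal M_s .
\]
Consequently, for every stopping time $\mathfrak s\le t\wedge s_*$,
\begin{equation}\label{eq:moment}
\E\bigl(2^{n(\mathfrak s)}W_{\mathfrak s}\bigr)^2\le C\Lambda^C .
\end{equation}
Since $\|\Upsilon_s\|=|\xi_s|$, this and \eqref{eq:majorant} prove the bound on the second moment.

\emph{The mean.} By \eqref{eq:packet}, between events
\[
\Bigl(\partial_s+\frac i\veps H\Bigr)\Upsilon=e^{iS/\veps}\bigl(\Phi_z(p\cdot\K)\xi+\mathcal R_{z,l}\xi\bigr)+\bigl(|p\cdot d_{01}|+\lambda\bigr)\Upsilon .
\]
For a hop, the rate times the increment of $\Upsilon$ is $-e^{iS/\veps}\Phi_z(p\cdot\K)\xi-|p\cdot d_{01}|\Upsilon$. For a jump, the rate times the mean increment is $-e^{iS/\veps}\mathcal R_{z,l}\xi-\lambda\Upsilon$. The three expressions add up to zero.

So $e^{isH/\veps}\Upsilon_s$, stopped at $t\wedge s_*$, is an $L^2$-valued local martingale. By \eqref{eq:moment} it is uniformly integrable, hence a martingale. Its initial mean is $\mathcal Z^{-1}\B^*\one_K\B U(0)$. By unitarity,
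\[
\bigl\|U_\PI(s)-e^{-isH/\veps}\B^*\one_K\B U(0)\bigr\|\le\mathcal Z\,\E\bigl[\one_{\{s_*\le s\}}|\xi_{s_*}|\bigr].
\]
At time $s_*$ we have $\rho\le C\sqrt{\veps\Lambda}\,(n+1)\max_j|\zeta^j|$. Since $(n+1)^N\le C_N2^n$, \eqref{eq:majorant} gives
\[
|\xi_{s_*}|\le C_N\Lambda^{C_N}\veps^{N/2}\,2^nW_{s_*}.
\]
Now use \eqref{eq:moment} and $\mathcal Z\le C\veps^{-m/2}\|U(0)\|$. As $N$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:restart}]
Velocities and forces are bounded near $K$. So Assumption~\ref{A2} holds on $[0,t/J]$ for $\rho$ small and $J$ large. Theorem~\ref{thm:PI} gives $\|\mathcal E\|\le C$ and
\[
\|\mathcal Ef-e^{-itH/(J\veps)}f\|\le C_N\veps^N\|f\|+\|\B f\|_{L^2(K^c,\,\mathrm d\mu)} .
\]
Apply this to $f=U(jt/J)$ and sum the telescoping series to obtain the error bound.

For $z\in K_t$, the function $\Phi_z\xi$ is a wave packet at scale $\sqrt\veps$ whose profile has Schwartz seminorms at most $C\eta^{-C}|\xi|$. Hence $\int|\B(\Phi_z\xi)|\ud\mu\le C\Lambda^C|\xi|$. Each of the $J$ steps therefore multiplies the second moment by at most $C\Lambda^C$.
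\end{proof}

\begin{thebibliography}{99}

\bibitem{FangLu} D.~Fang and J.~Lu, \emph{A diabatic surface hopping algorithm based on time dependent perturbation theory and semiclassical analysis}, Multiscale Model. Simul. \textbf{16} (2018); arXiv:1707.00765.

\bibitem{FL} C.~Fermanian Kammerer and C.~Lasser, \emph{An Egorov theorem for avoided crossings of eigenvalue surfaces}, Comm. Math. Phys. \textbf{353} (2017); arXiv:1605.03520.

\bibitem{FLR} C.~Fermanian Kammerer, C.~Lasser and D.~Robert, \emph{Asymptotic initial value representation of the solutions of semi-classical systems presenting smooth codimension one crossings}, arXiv:2305.17053.

\bibitem{Hag80} G.~A. Hagedorn, \emph{A time dependent Born--Oppenheimer approximation}, Comm. Math. Phys. \textbf{77} (1980), 1--19.

\bibitem{Hag94} G.~A. Hagedorn, \emph{Molecular propagation through electron energy level crossings}, Mem. Amer. Math. Soc. \textbf{111} (1994), no.~536.

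\bibitem{HJ} G.~A. Hagedorn and A.~Joye, \emph{Landau--Zener transitions through small electronic eigenvalue gaps in the Born--Oppenheimer approximation}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{68} (1998), 85--134.

\bibitem{HK} M.~F. Herman and E.~Kluk, \emph{A semiclassical justification for the use of non-spreading wavepackets in dynamics calculations}, Chem. Phys. \textbf{91} (1984), 27--34.

\bibitem{JSRI} L.~Joubert-Doriol, J.~Sivasubramanium, I.~G. Ryabinkin and A.~F. Izmaylov, \emph{Topologically correct quantum nonadiabatic formalism for on-the-fly dynamics}, J. Phys. Chem. Lett. \textbf{8} (2017); arXiv:1611.04442.

\bibitem{Kato50} T.~Kato, \emph{On the adiabatic theorem of quantum mechanics}, J. Phys. Soc. Japan \textbf{5} (1950), 435--439.

\bibitem{Kato68} T.~Kato, \emph{Smooth operators and commutators}, Studia Math. \textbf{31} (1968), 535--546.

\bibitem{LL} C.~Lasser and C.~Lubich, \emph{Computing quantum dynamics in the semiclassical regime}, Acta Numer. \textbf{29} (2020), 229--401.

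\bibitem{LT} C.~Lasser and S.~Teufel, \emph{Propagation through conical crossings: an asymptotic semigroup}, Comm. Pure Appl. Math. \textbf{58} (2005), 1188--1230.

\bibitem{LY} J.~Lu and X.~Yang, \emph{Convergence of frozen Gaussian approximation for high-frequency wave propagation}, Comm. Pure Appl. Math. \textbf{65} (2012), 759--789.

\bibitem{LZ} J.~Lu and Z.~Zhou, \emph{Frozen Gaussian approximation with surface hopping for mixed quantum-classical dynamics: A mathematical justification of fewest switches surface hopping algorithms}, Math. Comp. \textbf{87} (2018), 2189--2232; arXiv:1602.06459.

\bibitem{LZ2} J.~Lu and Z.~Zhou, \emph{Improved sampling and validation of frozen Gaussian approximation with surface hopping algorithm for nonadiabatic dynamics}, J. Chem. Phys. \textbf{145} (2016); arXiv:1606.05365.

\bibitem{PS} E.~Pollak and J.~Shao, \emph{Systematic improvement of initial value representations of the semiclassical propagator}, J. Phys. Chem. A \textbf{107} (2003), 7112--7117.

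\bibitem{Smith} H.~F. Smith, \emph{A parametrix construction for wave equations with $C^{1,1}$ coefficients}, Ann. Inst. Fourier \textbf{48} (1998), 797--835.

\bibitem{SR} T.~Swart and V.~Rousse, \emph{A mathematical justification for the Herman--Kluk propagator}, Comm. Math. Phys. \textbf{286} (2009), 725--750.

\bibitem{Tully} J.~C. Tully, \emph{Molecular dynamics with electronic transitions}, J. Chem. Phys. \textbf{93} (1990), 1061--1071.

\end{thebibliography}

\end{document}
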